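# Higher cluster tilting subcategories in the derived categories of gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every gentle algebra and every $d\ge 2$, we decide whether the bounded derived category has a $d$-cluster tilting subcategory. Outside Dynkin type $A$, we classify these subcategories by $(d+1)$-angulations of a surface, and we determine which of them come from tilting or silting complexes.

## 0 Introduction

Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field $k$, and let $\mathcal D=D^b(\operatorname{mod}\Lambda)$, with suspension $\Sigma$. Fix $d\ge2$ and put $r=d-1$. Subcategories are full and closed under finite sums and summands, and $\operatorname{Hom}^i(X,Y)$ means $\operatorname{Hom}(X,\Sigma^iY)$. Put
$$\mathcal U^\perp=\{X\mid \operatorname{Hom}^i(\mathcal U,X)=0\text{ for }1\le i\le r\}$$
and define ${}^\perp\mathcal U$ dually. A subcategory $\mathcal U$ is *$d$-cluster tilting* if it is precovering and preenveloping and $\mathcal U=\mathcal U^\perp={}^\perp\mathcal U$.

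Let $\nu$ be the derived Nakayama functor. Write $\tau=\nu\Sigma^{-1}$, $\nu_d=\nu\Sigma^{-d}$ and $\mathcal U_d(P)=\operatorname{add}\{\nu_d^jP\mid j\in\mathbb Z\}$. An algebra of finite global dimension is *$\nu_d$-finite* if $\nu_d^j\mathcal D^{\ge0}\subseteq\mathcal D^{\ge1}$ for some $j>0$. Iyama proved that $\mathcal U_d(P)$ is then $d$-cluster tilting for each tilting complex $P$ with $\operatorname{gl.dim}\operatorname{End}P\le d$ [I, Theorem 1.23]. Such subcategories are called *orbital*. They are *locally bounded*: each indecomposable has non-zero morphisms to and from only finitely many others.

Darpö and Iyama asked which $d$-cluster tilting subcategories are orbital [DI, Question 6.4]. Hanihara and Iyama extended the construction to *$d$-silting* objects, that is, silting objects $P$ with $\operatorname{Hom}^{>0}(P,\nu_d^{-1}P)=0$. They asked how far it is from giving all $d$-cluster tilting subcategories [HI, Section 1.1].

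For gentle algebras, Haugland, Jacobsen and Schroll classified the $d$-cluster tilting subcategories of $\mathcal D$ which are closed under $\Sigma^d$, and found that they occur only in Dynkin type $A$ [HJS]. We remove the closure assumption, and answer both questions above for all gentle algebras outside Dynkin type $A$. Angulations were used earlier for higher cluster categories of types $A$, $\tilde A$ and $A_\infty$ [BaM, T, JM, HJ2]. For $d=2$, graded triangulations were used in [AGr] to study derived categories of surface algebras.

From now on $\Lambda=kQ/I$ is connected and gentle. We recall its surface from [S, OPS]. The graph $\Gamma$ has a vertex for each permitted thread, including the trivial ones. It has an edge for each vertex of $Q$, joining the two threads through that vertex. It thickens to a compact oriented surface $S$, and its vertices become marked points on the boundary.

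The boundary components $\partial_1,\dots,\partial_b$ correspond to the pairs $(m_i,n_i)$ of the Avella-Alaminos–Geiss invariant [AG], and $\partial_i$ has $m_i$ marked points. If $m_i=0$ then $n_i>0$, and this occurs for some $i$ exactly when $\Lambda$ has infinite global dimension. The surface is a disc exactly when $\Lambda$ is derived equivalent to a path algebra of Dynkin type $A$.

**Definition 0.1.** Put $N_i=dm_i-n_i$. If all $N_i\ge0$, the surface $S_d$ is obtained from $S$ as follows. When $N_i>0$, replace the marked points of $\partial_i$ by $N_i$ new ones. When $N_i=0$, shrink $\partial_i$ to a puncture.

Section 1 sets up the notation, and Section 2 treats precovers. In Section 3 we obtain the classification. The word *admissible* refers to a congruence modulo $r$.

**Theorem.** *Suppose that all $N_i\ge0$ and that $S$ is not a disc. A $d$-cluster tilting subcategory of $\mathcal D$ is the same as a $(d+1)$-angulation of the $\infty$-gon with a fountain for each puncture of $S_d$, together with an admissible $(d+1)$-angulation of $S_d$.*

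This is Theorem 3.3. In particular, these subcategories need not be locally bounded, and they can exist when $\Lambda$ is not $\nu_d$-finite.

Sections 4 and 6 prove the main result, see Theorem 6.4.

**Theorem.** *The category $\mathcal D$ has a $d$-cluster tilting subcategory if and only if $n_i\le dm_i$ for all $i$, with one exception: there is none if $b=1$, $n_1=dm_1$, $d$ is odd and $\Gamma$ is bipartite.*

For finite global dimension, the inequalities say that the upper Serre dimension is at most $d$ [CES].

In Section 5 we characterize the orbital subcategories, and those given by $d$-silting objects, by finitely many inequalities on winding numbers. Section 7 contains examples.

## 1 Definitions

We begin with a standard fact, see [IY, Theorem 3.1].

**Lemma 1.1.** *Let $\mathcal U$ be a precovering subcategory of a triangulated category $\mathcal T$ with $\mathcal U=\mathcal U^\perp$. Then $\mathcal T=\mathcal U*\Sigma\mathcal U*\dots*\Sigma^r\mathcal U$, and $\mathcal U$ is $d$-cluster tilting.*

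*Proof.* Starting from $X_0=X$, complete precovers to triangles $X_{i+1}\to U_i\to X_i\to$. Inductively $\operatorname{Hom}^j(\mathcal U,X_i)=0$ for $1\le j\le i\le r$. So $X_r\in\mathcal U$, which proves the first claim.

Hence each $X$ lies in a triangle $W\to X\to U\to$ with $W\in\Sigma^{-r}\mathcal U*\dots*\Sigma^{-1}\mathcal U$ and $U\in\mathcal U$. The map $X\to U$ is a preenvelope. If $X\in{}^\perp\mathcal U$, then $X\to\Sigma X_1$ vanishes, so $X$ is a summand of $U_0$. ∎

Until the end of Section 5, $\Lambda$ has finite global dimension and $S$ is not a disc. Put $m=\sum m_i$. Since $m=2|Q_0|-|Q_1|$, $\sum n_i=|Q_1|$ and $\chi(S)=|Q_0|-|Q_1|$, we have
$$\textstyle\sum N_i=rm+2\chi(S).\tag{1.1}$$

The surface carries a line field, which gives each oriented closed curve $c$ a winding number $\omega(c)$. We use three facts from [LP].

- We have $\omega(\partial_i)=m_i-n_i$.
- The boundary winding numbers of a subsurface $R$ sum to $2\chi(R)$.
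- If simple closed curves $c$ and $c'$ meet once, the Dehn twist along $c'$ changes $\omega(c)$ by $\pm\omega(c')$.

Let $\pi=\pi_1(S)=\pi_1(Q)$. For $1\ne g\in\pi$, let $\omega(g)$ be the winding number of the corresponding closed geodesic.

The boundary components of the universal cover of $S$ will be called *lines*. Together with the ideal points they form a circle. Choosing an ideal point as *base point* orders the lines, and hence the marked points, linearly. We number the marked points of each line by $\mathbb Z$.

Let $\tilde\Lambda$ be the universal covering of $\Lambda$, put $\tilde{\mathcal D}=K^b(\operatorname{proj}\tilde\Lambda)$, and let $F:\tilde{\mathcal D}\to\mathcal D$ be the push-down functor. The following is the description of $\mathcal D$ in [BeM, OPS], written in the universal cover. Part (i) is the usual description of $D^b(kA_n)$, applied to the finite subtrees of the universal cover of $\Gamma$.

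**Property 1.2.**

(i) The indecomposables of $\tilde{\mathcal D}$ are objects $[x,y;a]$, where $x<y$ are marked points and $a\in\mathbb Z$. The functor $\Sigma$ adds $1$ to $a$, and $\tau[x,y;a]=[x-1,y-1;a]$. The space $\operatorname{Hom}([x,y;a],[x',y';a'])$ is $k$ if
$$a'=a,\ \ x\le x'<y\le y'\qquad\text{or}\qquad a'=a+1,\ \ x'<x\le y'<y,$$
and is zero otherwise. A composite of non-zero maps $X\to Y\to Z$ of indecomposables is non-zero whenever $\operatorname{Hom}(X,Z)\neq0$.

(ii) The functor $F$ is triangulated and commutes with $\tau$, and $\operatorname{Hom}(FX,FY)=\bigoplus_{g\in\pi}\operatorname{Hom}(gX,Y)$. It identifies the $\pi$-orbits of indecomposables with the string objects of $\mathcal D$. The other indecomposables of $\mathcal D$ are the band objects $B$, and these satisfy $\tau B\cong B$.

(iii) Call $(x,a)$ and $(y,a-1)$ the *ends* of $[x,y;a]$, and call the second coordinate of an end its *level*. The group $\pi$ acts on ends, commuting with $\Sigma$ and $\tau$. If $g\neq1$ fixes the base point, then $g(x,a)=(gx,a-\omega(g))$.

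The indecomposable projective $\tilde\Lambda$-modules lie along the lifted edges of $\Gamma$, and their ends at a given marked point all have the same level. So $\omega(g)$ has the parity of the length of $g$ as a walk in $\Gamma$, and a loop of $\Gamma$ has winding number $\pm1$. In particular, $\Gamma$ is bipartite if and only if all winding numbers are even.

The functor $\nu_d$ sends the end $(x,a)$ to $(x-1,a-r)$. A *vertex* is a $\nu_d$-orbit of ends, and we give the orbit of $(x,a)$ the coordinate $rx-a$. The vertices on each line form a copy of $\mathbb Z$. We order vertices first by line and then by coordinate. Congruences refer to coordinates and are taken modulo $r$.

**Definition 1.3.** An *edge* is a pair $(v,v+1)$. An *arc* is a pair of vertices $v<w$ with $w-v\equiv1$ which is not an edge. It is *peripheral* if $v$ and $w$ lie on the same line, and *bridging* otherwise. Arcs $(v,w)$ and $(s,t)$ *cross* if $v<s<w<t$ or $s<v<t<w$.

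A vertex $f$ is a *fountain* of a set of arcs if the set contains infinitely many peripheral arcs $(u,f)$ and infinitely many peripheral arcs $(f,u)$. A set of arcs is *anchored* if every line meets one of its bridging arcs.

We attach the arc $(rx-a,\,ry-a+1)$ to $[x,y;a]$. This identifies arcs with $\nu_d$-orbits of indecomposables of $\tilde{\mathcal D}$, and $\Sigma$ acts by $(v,w)\mapsto(v-1,w-1)$. A $\pi$-invariant set of arcs $\mathfrak U$ therefore gives a subcategory $\tilde{\mathcal U}$ of $\tilde{\mathcal D}$ and a subcategory $\mathcal U=F\tilde{\mathcal U}$ of $\mathcal D$.

For $v<w$ put $\delta(v,w)=w-v-1\in\mathbb Z/r$ and $\delta(w,v)=-\delta(v,w)$. Thus $\delta$ vanishes exactly on arcs and edges. For vertices on different lines, it measures how far one of them must be shifted to give the arc of an object. So $\delta$ is $\pi$-invariant and independent of the base point. For $u,v,w$ in cyclic order,
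$$\delta(u,w)=\delta(u,v)+\delta(v,w)+1.\tag{1.2}$$

Let $\ell$ be a line over $\partial_i$ and put $N(\ell)=N_i$. Its stabilizer has a generator $g_\ell$ which adds $m_i$ to its marked points. By Property 1.2(iii), $g_\ell$ adds $rm_i+\omega(\partial_i)=N(\ell)$ to its vertices. We will often choose the base point so that $\ell$ is the first line.

**Lemma 1.4.** *Let $\ell$ be the first line and $g=g_\ell$. If $S$ is an annulus, assume that the other line $\ell'$ has $N(\ell')>0$; this is automatic when $N(\ell)\le0$. Then for vertices $u,u'$ outside $\ell$ we have $g^ju<u'<g^{-j}u$ for $j\gg0$. If $S$ is not an annulus, $g$ sends each line other than $\ell$ to an earlier one.*

*Proof.* If $S$ is not an annulus, $g$ is a hyperbolic isometry whose attracting and repelling points are the upper and lower ends of $\ell$. If $S$ is an annulus, $g$ subtracts $N(\ell')$ on $\ell'$, and $N(\ell)+N(\ell')=rm>0$ by (1.1). ∎

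For arcs on a single line, the next two statements recover the rules of [HJ2].

**Lemma 1.5.** *Let $Z$ be indecomposable with arc $(s,t)$. At most one indecomposable $Y$ with arc $(v,w)$ has $\operatorname{Hom}(Y,Z)\ne0$. It exists if and only if one of the following holds.*

- (F) $s\equiv v$, $\ v\le s\le w-d$ *and* $w\le t$.
- (B) $t\equiv v$, $\ s\le v-d$ *and* $v\le t\le w-d$.

*If $Z=[x',y';a']$, then $Y$ has last coordinate $a'$ in case (F) and $a'-1$ in case (B).*

*Proof.* Substitute the coordinates of the vertices into Property 1.2(i). ∎

In this situation we write $(v,w)\to(s,t)$.

**Corollary 1.6.** *Arcs $\alpha$ and $\beta$ cross if and only if $\alpha\to\Sigma^i\beta$ for some $1\le i\le r$.*

*Proof.* Let $\alpha=(v,w)$ and $\beta=(s,t)$. Condition (F) for $\Sigma^i\beta$ gives $v<s<w<t$, and (B) gives $s<v<t<w$. Conversely, in the first configuration choose $i$ with $s-i\equiv v$; then (F) holds. In the second choose $i$ with $t-i\equiv v$; then (B) holds. ∎

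## 2 Precovers and fountains

In this section $\mathfrak U$ is an anchored $\pi$-invariant set of pairwise non-crossing arcs.

**Lemma 2.1.** *Every line has $N(\ell)\ge0$. If $N(\ell)=0$, then all bridging arcs of $\mathfrak U$ which meet $\ell$ do so in the same vertex $f_\ell$.*

*Proof.* Let $\ell$ be first, put $g=g_\ell$, and let $(v,u)\in\mathfrak U$ be bridging with $v\in\ell$. We use Lemma 1.4 with $j\gg0$. If $N(\ell)<0$, then $(v,u)$ crosses its translate $(v+jN(\ell),g^ju)$. If $N(\ell)=0$ and $(v',u')\in\mathfrak U$ is bridging with $v<v'\in\ell$, then $(v,u)$ crosses $(v',g^{-j}u')$. ∎

Call $\ell$ a *null line* if $N(\ell)=0$.

**Lemma 2.2.**

(i) *Apart from the peripheral arcs on null lines, $\mathfrak U$ consists of finitely many $\pi$-orbits.*

(ii) *Suppose that each $f_\ell$ is a fountain, and let $\gamma$ be any arc. All but finitely many arcs of $\mathfrak U$ crossing $\gamma$ end in $f_\ell$ for a null line $\ell$ which meets $\gamma$.*

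*Proof.* (i) Let $N(\ell)>0$. A peripheral arc of $\mathfrak U$ on $\ell$ does not cross its $g_\ell$-translate, so its length is at most $N(\ell)$. This leaves finitely many orbits of such arcs.

Suppose $S$ is not an annulus. A pair of lines determines an isotopy class of essential proper curves in $S$. The pairs joined by $\mathfrak U$ give simple, pairwise disjoint classes, so they form finitely many orbits. Let $(v,u)\in\mathfrak U$ join $\ell$ to $\ell'$. Another arc of $\mathfrak U$ joining these lines crosses neither of $g_\ell^{\pm1}(v,u)$. By Lemma 1.4 it meets $\ell$ within distance $N(\ell)$ of $v$. The same holds on $\ell'$, so each pair of lines is joined by finitely many arcs.

Suppose $S$ is an annulus, with lines $\ell,\ell'$ and $N(\ell)>0$. Fix a bridging arc $(v,u)\in\mathfrak U$. Every other one has a translate $(v',u')$ with $v\le v'<v+N(\ell)$. This crosses neither of $g_\ell^{\pm1}(v,u)$, so $|u'-u|\le N(\ell')$.

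(ii) A peripheral arc crossing $\gamma$ passes over an endpoint $s$ of $\gamma$. On a line which is not null, the length bound leaves finitely many. On a null line $\ell$, no arc of $\mathfrak U$ passes over $f_\ell$. If $s\ne f_\ell$, some arc of the fountain passes over $s$. Every arc over $s$ which does not end in $f_\ell$ lies beneath this one, so there are finitely many.

Consider next the bridging arcs which cross $\gamma$ and share no line with it. They are finite in number, by the proof of (i) and the finiteness of intersection numbers in $S$.

It remains to treat bridging arcs $(v,u)$ where $v$ lies on a line $\ell$ which meets $\gamma$ and is not null, and $u$ does not lie on a null line meeting $\gamma$. By (i) they form finitely many $g_\ell$-orbits. Let $\ell$ be first and $\gamma=(s,t)$. If $t\in\ell$, only finitely many translates of $v$ lie between $s$ and $t$. If $t\notin\ell$, then Lemma 1.4 applies, and $g_\ell^j(v,u)$ and $\gamma$ are nested for $|j|\gg0$. ∎

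The treatment of fountains in the next proof adapts the arguments for the $\infty$-gon in [HJ1, HJ2] and [N, Theorem 2.2].

**Theorem 2.3.** *If each $f_\ell$ is a fountain, then $\tilde{\mathcal U}$ is precovering in $\tilde{\mathcal D}$. If $\tilde{\mathcal U}$ is precovering and preenveloping, then each $f_\ell$ is a fountain.*

*Proof.* Suppose each $f_\ell$ is a fountain, and let $Z$ be indecomposable with arc $\gamma=(s,t)$. If $\alpha\to\gamma$, then $\alpha$ crosses $\Sigma^{-1}\gamma$. By Lemmas 1.5 and 2.2(ii), it is enough to fix a null line $\ell$ meeting $\gamma$ and consider the arcs ending in $f=f_\ell$. We show that the corresponding maps to $Z$ factor through finitely many of them. Let $\ell$ be first, so that $s\in\ell$.

Only finitely many arcs $(u,f)$ satisfy (B), since (B) requires $s<u<f$.

Suppose some $(u,f)\in\mathfrak U$ satisfies (F), or some $(f,u)\in\mathfrak U$ satisfies (B). Then $s\le f-d$, $f\le t$ and $t\equiv f$. As $f$ is a fountain, there is a largest $u_0\le s$ with $(u_0,f)\in\mathfrak U$, and $(u_0,f)\to\gamma$ by (F). Every arc of the two kinds just named maps to $(u_0,f)$, by (F) and (B) respectively. By the last sentence of Lemma 1.5, these maps involve the same objects as the maps to $Z$. By Property 1.2(i), the maps to $Z$ factor through the object belonging to $(u_0,f)$.

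Suppose some $(f,u)\in\mathfrak U$ satisfies (F). There is a largest $u_1\le t$ with $(f,u_1)\in\mathfrak U$. This is clear if $t\in\ell$, and otherwise it follows from Lemmas 1.4 and 2.2(i). As before, all maps of this kind factor through the object belonging to $(f,u_1)$. Hence $Z$ has a precover.

For the second claim, let $\ell$ be a null line, placed first. Put $g=g_\ell$ and take a bridging arc $(f,u)\in\mathfrak U$.

Let $\gamma=(s,f)$ be any peripheral arc. Then $(f,g^{-j}u)\to\gamma$ by (B). These maps factor through a precover. So some $(v,w)\in\mathfrak U$ has $(f,g^{-j}u)\to(v,w)\to\gamma$ for infinitely many $j\ge0$. For large $j$ we have $w<g^{-j}u$, so the first map is of type (B), and $v<f\le w$. Since the two arcs do not cross, $w=f$. The second map is then of type (F), so $v\le s$. As $s$ can be arbitrarily small, $\mathfrak U$ contains infinitely many arcs $(v,f)$.

Now let $\gamma=(f,t)$ be any peripheral arc. Using a preenvelope, we find $(v,w)\in\mathfrak U$ with $\gamma\to(v,w)\to(f,g^ju)$ for infinitely many $j\ge0$. If the second map is of type (B), its two arcs cross unless $g^ju=v$. So it is of type (F) for infinitely many $j$, which gives $v\le f<w$ and $w\in\ell$. Since the arcs do not cross, $v=f$. The first map then gives $t\le w$. Hence $f$ is a fountain. ∎

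## 3 Cluster tilting subcategories

**Lemma 3.1.** *Every $d$-cluster tilting subcategory $\mathcal U$ of $\mathcal D$ comes from a $\pi$-invariant set of arcs $\mathfrak U$ with the following properties.*

- (C1) *An arc lies in $\mathfrak U$ if and only if it crosses no arc of $\mathfrak U$.*
- (C2) *$\mathfrak U$ is anchored.*
- (C3) *For each null line $\ell$, the vertex $f_\ell$ is a fountain.*

*In particular, all $N_i\ge0$.*

*Proof.* Serre duality gives $\nu_d\mathcal U=\mathcal U$. A band object has $\operatorname{Hom}^1(B,B)=\operatorname{Hom}^1(B,\tau B)\neq0$, so it is not in $\mathcal U$. Thus $\mathcal U$ comes from a set $\mathfrak U$. Property 1.2(ii) gives $\tilde{\mathcal U}=\tilde{\mathcal U}^\perp$, which is (C1) by Corollary 1.6.

A precover $FY\to FZ$ has finitely many non-zero components $gY\to Z$, and together they form a $\tilde{\mathcal U}$-precover of $Z$. Preenvelopes lift in the same way. By Lemma 1.1, $\tilde{\mathcal U}$ generates $\tilde{\mathcal D}$.

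Suppose that a line $\ell$ meets no bridging arc of $\mathfrak U$. Let $\tilde{\mathcal U}_1$ be given by the arcs on $\ell$, and $\tilde{\mathcal U}_2$ by the others. There are no morphisms of any degree between them, so each indecomposable lies in $\operatorname{thick}\tilde{\mathcal U}_1$ or in $\operatorname{thick}\tilde{\mathcal U}_2$. Take an indecomposable whose arc joins $\ell$ to another line $\ell'$. In the first case it is orthogonal to all peripheral objects on $\ell'$. In the second case it is orthogonal to all those on $\ell$. Both contradict Property 1.2(i).

This proves (C2). Lemma 2.1 and Theorem 2.3 give the rest. ∎

**Lemma 3.2.** *If a $\pi$-invariant set $\mathfrak U$ satisfies (C1)–(C3), then $\mathcal U$ is $d$-cluster tilting.*

*Proof.* By Theorem 2.3 and Corollary 1.6, $\tilde{\mathcal U}$ is precovering and equals $\tilde{\mathcal U}^\perp$. By Property 1.2(ii), each string object has a $\mathcal U$-precover, and lies in $\mathcal U^\perp$ exactly when it lies in $\mathcal U$. By Lemma 1.1, $\tilde{\mathcal U}$ generates $\tilde{\mathcal D}$, so $\mathcal U$ generates $\mathcal D$.

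Let $B$ be a band object. Since $\tau B\cong B$,
$$\operatorname{Hom}^i(\nu_d^jX,B)\cong\operatorname{Hom}^{i+rj}(X,B).$$
Some $X\in\mathcal U$ has $\operatorname{Hom}^i(X,B)\ne0$ for some $i$. The formula lets us take $1\le i\le r$, so $B\notin\mathcal U^\perp$.

The formula also shows that $\operatorname{Hom}(\nu_d^jX,B)=0$ for $|j|\gg0$. If $X$ comes from a peripheral arc on a null line over $\partial_i$, then $\nu_d^{m_i}X\cong X$, and so $\operatorname{Hom}(X,B)=0$. By Lemma 2.2(i), only finitely many indecomposables of $\mathcal U$ have a non-zero map to $B$. Thus $B$ has a precover, and Lemma 1.1 applies. ∎

Suppose all $N_i\ge0$, and fix a line $\ell_i$ over each $\partial_i$ with $N_i=0$. Its stabilizer fixes all its vertices. So a choice of one vertex on each $\ell_i$ extends equivariantly to a vertex $f_\ell$ on each null line.

Let $V^\circ$ consist of the $f_\ell$ and all vertices on the other lines. As a cyclically ordered $\pi$-set, we identify $V^\circ$ with the marked points and punctures of the universal cover of $S_d$. A curve in $S_d$ between marked points or punctures is *admissible* if it lifts to an arc. A *$(d+1)$-angulation* is a finite set of simple such curves, with disjoint interiors and taken up to isotopy, which cuts $S_d$ into unpunctured $(d+1)$-gons. It is admissible if all its curves are.

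**Theorem 3.3.** *Suppose all $N_i\ge0$. The $d$-cluster tilting subcategories of $\mathcal D$ are in bijection with the following data.*

- (a) *For each $i$ with $N_i=0$, a maximal non-crossing set of peripheral arcs on $\ell_i$ which has a fountain $f_{\ell_i}$.*
- (b) *A $(d+1)$-angulation $\Delta$ of $S_d$ which is admissible for this choice of the $f_{\ell_i}$.*

*If all $N_i>0$, each of them is locally bounded and has exactly $|Q_0|$ orbits of indecomposables under $\nu_d$. Otherwise each has infinitely many orbits, and none is locally bounded.*

*Proof.* Let $\mathfrak U$ satisfy (C1)–(C3). A peripheral arc on $\ell_i$ which crosses no arc of the fountain does not pass over $f_{\ell_i}$, so it crosses no bridging arc of $\mathfrak U$. Thus the peripheral arcs of $\mathfrak U$ on $\ell_i$ give a datum (a).

By Lemma 2.2(i), the arcs of $\mathfrak U$ within $V^\circ$ descend to a finite set $\Delta$ of simple curves with disjoint interiors. These reach every puncture. Consider a complementary region in the universal cover, with consecutive corners $v_0,v_1,\dots$. By (1.2), $\delta(v_0,v_j)=j-1$. If there were more than $d+1$ corners, the diagonal from $v_0$ to $v_d$ would be an arc contradicting (C1). The number of corners is at least $3$ and is congruent to $2$. So it is $d+1$.

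Conversely, let $\mathfrak U$ be the invariant set given by (a) and (b). It is non-crossing. Every puncture is an endpoint of a curve of $\Delta$, and a line with $N(\ell)>0$ and no bridging arc would give a region with infinitely many corners. So (C2) and (C3) hold.

Let $\gamma$ cross no arc of $\mathfrak U$. If $\gamma$ has an endpoint outside $V^\circ$, then it lies beneath an arc of a fountain, and $\gamma\in\mathfrak U$ by the maximality in (a). Otherwise $\gamma$ lies in one of the $(d+1)$-gons. The diagonals of this polygon have $\delta\neq0$, so $\gamma$ is a side. This proves (C1).

Suppose all $N_i>0$. If $\Delta$ has $E$ curves and $p$ polygons, then $p-E=\chi(S)$ and $(d+1)p=2E+\sum N_i$. By (1.1), $p=m$ and $E=|Q_0|$. Local boundedness follows from Lemma 1.5, Corollary 1.6 and Lemma 2.2(ii).

If $\ell$ is a null line, the peripheral arcs $(f_\ell,t)\in\mathfrak U$ lie in infinitely many $\pi$-orbits. By (F), they all map to a bridging arc at $f_\ell$. ∎

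## 4 Existence

Assume that all $N_i\ge0$. By Theorem 3.3, we must decide whether the $f_\ell$ can be chosen so that an admissible $(d+1)$-angulation exists. Datum (a) is no obstacle, since we can take all peripheral arcs ending in $f_{\ell_i}$.

When $S_d$ is cut along disjoint simple curves, each resulting boundary component $z$ is divided into *sides*, which are edges or copies of the curves. Let $|z|$ be the number of sides.

**Lemma 4.1.** *We have $\omega(z)\equiv|z|+\sum\delta(\sigma)$, where $\sigma$ runs over the sides of $z$.*

*Proof.* If $z$ bounds a disc, then $\omega(z)=2$ and the claim follows from (1.2). Otherwise $z$ lifts to a path $v_0,\dots,v_{|z|}=gv_0$ with $g\ne1$. Place the base point at a fixed point of $g$, so that the path is increasing. By Property 1.2(iii), $gv_0-v_0\equiv\omega(z)$. Now sum the terms $\delta(v_{j-1},v_j)=v_j-v_{j-1}-1$. ∎

The next lemma uses standard moves on winding numbers, as in [LP, Section 1].

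**Lemma 4.2.** *Let $R\subseteq S$ have one boundary component and genus at least $2$. For some $\varepsilon\in\{0,1\}$, every integer of parity $\varepsilon$ is the winding number of a non-separating simple closed curve in $R$. If some closed curve in $R$ has odd winding number, we can take $\varepsilon=1$.*

*Proof.* Take disjoint pairs $a_j,b_j$ of simple closed curves meeting once, one pair for each handle. Dehn twists within a handle perform the Euclidean algorithm on the winding numbers, so we can assume $\omega(a_j)=0$. Since $\omega$ modulo $2$ is a homomorphism, in the last case of the lemma we can also assume that $\omega(b_1)$ is odd.

Let $c$ be a curve which bounds a pair of pants with $a_1$ and $a_2$ and meets $b_1$ once. Then $\omega(c)=\pm2$. Twisting $b_1$ along $c$ gives every value in $\omega(b_1)+2\mathbb Z$. ∎

**Theorem 4.3.** *Suppose all $N_i\ge0$. Then $\mathcal D$ has no $d$-cluster tilting subcategory if and only if $b=1$, $N_1=0$, $r$ is even and $\Gamma$ is bipartite.*

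*Proof.* Suppose these four conditions hold. Two distinct vertices of $V^\circ$ have the form $f$ and $gf$. By Property 1.2(iii), $\delta(f,gf)=\omega(g)\pm1$. This is odd, so no curve is admissible.

Suppose they do not all hold. We cut $S_d$ into a disc along admissible curves.

(*Step 1*) We join the $b$ boundary components and punctures one at a time. If the first is a puncture, choose its vertex $f_\ell$ arbitrarily. Take a simple curve from the part already joined to a new component. If the new component is a puncture, choose its vertex so that the curve is admissible. Otherwise slide the end of the curve along the new component. The curve remains simple, and each step changes $\delta$ by $1$, so it becomes admissible.

Cutting along these curves gives a surface $R$ with one boundary component. Let $h$ be its genus and $K$ its number of sides. By (1.1),
$$K=rm+2-4h.\tag{4.1}$$
We have $K=0$ only if $b=1$ and $N_1=0$. In that case the "boundary" of $R$ is the puncture.

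(*Step 2*) Let $h\ge1$, and let $c$ be an oriented non-separating simple closed curve in $R$. Drag $c$ to a corner of $R$ to obtain a loop, and slide one end over $j$ sides, where $0\le j\le K$. This gives a simple non-separating curve $\alpha$. After cutting along $\alpha$, one of the two boundary components is isotopic to $c$ and consists of $\alpha$ and $j$ old sides. By Lemma 4.1, $\alpha$ is admissible exactly when $\omega(c)\equiv j+1$. So we need a curve $c$ with
$$\omega(c)\text{ congruent to one of }1,\dots,K+1.\tag{4.2}$$
Given such a curve, we cut along $\alpha$ and join the two boundary components as in Step 1. This lowers $h$ by $1$ and raises $K$ by $4$, so (4.1) is preserved.

(*Step 3*) Let $h\ge2$. If $K\ge1$, Lemma 4.2 gives a curve with winding number $1$ or $2$, and (4.2) holds. If $K=0$, then $\Gamma$ is not bipartite or $r$ is odd. Lemma 4.2 then gives a curve with winding number $1$ or $r+1$.

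(*Step 4*) Let $h=1$, so that $K+1=rm-1$. If $m\ge2$, every curve satisfies (4.2). If $m=1$, then $r\ge2$ and (4.2) says that $\omega(c)\not\equiv0$. When $S$ has genus $1$, take a loop of $\Gamma$, which has winding number $\pm1$.

When $m=1$ and $S$ has larger genus, we prepare a suitable curve while passing from $h=2$ to $h=1$. After cutting along $\alpha$, the two boundary components $z,z'$ satisfy $|z|+|z'|=r-4$. So $1\le|z|\le r-5$. Choose non-separating curves $c_1,c_2$ which bound a pair of pants with $z$. By Lemma 4.1,
$$\omega(c_1)+\omega(c_2)\equiv-2-|z|\not\equiv0.$$
Hence one of them has winding number $\not\equiv0$. Choose a one-holed torus containing it, and join $z$ to $z'$ outside this torus.

(*Step 5*) We arrive at a disc with $rm+2$ sides, all having $\delta=0$. Number its corners $v_0,v_1,\dots$. By (1.2), the diagonals from $v_0$ to $v_{1+jr}$ for $1\le j<m$ are admissible. They cut the disc into $(d+1)$-gons. ∎

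## 5 Orbital subcategories

If some $N_i=0$, no $d$-cluster tilting subcategory has the form $\mathcal U_d(P)$, by Theorem 3.3. So let all $N_i>0$, and let $\mathcal U$ correspond to $\Delta$.

Push the ends of the curves of $\Delta$ slightly apart, so that the curves become disjoint. The pieces of boundary between consecutive ends are the *gaps*. The *length* of a gap is the number of edges it contains. A *circuit* is a boundary component $z$ of the surface obtained by cutting $S_d$ along some subset of $\Delta$. Let $\lambda(z)$ be the number of gaps of positive length on $z$.

Choose one indecomposable in each $\nu_d$-orbit of $\mathcal U$, and let $P$ be their sum. This amounts to an equivariant choice of an object of $\tilde{\mathcal D}$ for each arc of $\mathfrak U$. If a gap of length $e$ runs from the end $(x,a)$ to the end $(x',a')$, its *weight* is $c=x'-x$. Then
$$a'-a=rc-e.\tag{5.1}$$
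For $d=2$, the weights play the role of the gradings in [AGr].

**Lemma 5.1.** *The object $P$ is $d$-silting if and only if all weights are non-negative. In that case it is tilting if and only if all gaps of positive length have positive weight.*

*Proof.* A presilting object with $|Q_0|$ summands over a gentle algebra is silting [APS], and the silting order is transitive [AI]. So $P$ is $d$-silting if and only if $\operatorname{Hom}^{>0}(P,\nu_d^{-j}P)=0$ for all $j\ge0$. Degrees $1,\dots,r$ vanish automatically. By Serre duality, the condition becomes
$$\operatorname{Hom}^{-e}(P,\nu_d^{-j}P)=0\quad\text{for all }e\ge0,\ j<0.\tag{5.2}$$

Consider a gap of length $e$ and weight $c$ on the first line. Let it run from an end of $X$ at the vertex $v$ to an end of $X'$ at $v'=v+e$. If $X=X'$, then $c\ge1$. Otherwise the arcs of $X$ and $X'$ take one of three forms:

- $(v,u)$ and $(v',u')$, with $u'\le u$;
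- $(u,v)$ and $(v',u')$;
- $(u,v)$ and $(u',v')$, with $u'\le u$.

By (5.1), the object $\Sigma^{-e}\nu_d^{-c}X$ shares its end at $v'$ with $X'$. Conditions (F), (B) and (F) respectively show that $\operatorname{Hom}^{-e}(X',\nu_d^{-c}X)\neq0$. So (5.2) forces $c\ge0$, and $P$ is not tilting if $c=0<e$.

Conversely, let all weights be non-negative. Suppose $\operatorname{Hom}^{-e}(X',\nu_d^{-j}X)\ne0$ with $e\ge0$, where $X'$ and $X$ are chosen objects with arcs $(v,w)$ and $(s,t)$. Then $(v,w)\to(s+e,t+e)$, while $(v,w)$ and $(s,t)$ do not cross.

In case (F), either the end of $X$ at $s$ precedes or equals the end of $X'$ at $v$, or the end at $t$ precedes the end at $w$. In case (B), the end at $t$ precedes the end at $v$. In each case (F) or (B) shows that the two ends lie on the same line.

Let $x$ and $x'$ be their marked points. Then $x\le x'$ since the weights are non-negative, and $x'\le x+j$ by Property 1.2(i). So $j\ge0$, which proves (5.2). If $j=0$, then $x=x'$, and the gaps between the two ends have weight $0$ and total length $e$. This proves the claim about tilting. ∎

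**Theorem 5.2.** *Suppose all $N_i>0$, and let $\mathcal U$ correspond to $\Delta$.*

(i) *We have $\mathcal U=\mathcal U_d(P)$ for a $d$-silting object $P$ if and only if $\omega(z)\le|z|$ for every circuit $z$.*

(ii) *The subcategory $\mathcal U$ is orbital if and only if $\omega(z)\le|z|-r\lambda(z)$ for every circuit $z$.*

*Proof.* A basic silting object has $|Q_0|$ summands. If its orbit gives $\mathcal U$, it therefore has one summand in each $\nu_d$-orbit, and Lemma 5.1 applies. A tilting complex is $d$-silting exactly when its endomorphism algebra has global dimension at most $d$ [HI]. When $\mathcal U$ is the orbit of such a complex, local boundedness implies that $\Lambda$ is $\nu_d$-finite, so $\mathcal U$ is orbital.

Form the quiver whose vertices are the curves of $\Delta$ and whose arrows are the gaps. Applying $\nu_d^{-1}$ to one summand of $P$ adds $1$ to the weights of its incoming arrows and subtracts $1$ from those of its outgoing arrows. By the standard criterion for difference constraints, prescribed lower bounds on the weights can be achieved exactly when the summed bounds hold on every oriented cycle. It is enough to test simple cycles. Every circuit is an oriented cycle. Every simple oriented cycle is a circuit, for the set of curves along which it runs.

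It remains to show that a circuit $z$ has total weight $(|z|-\omega(z))/r$. Suppose $z$ does not bound a disc, and lift it as in Lemma 4.1. Each gap raises the level by $rc-e$, each arc lowers it by $1$, and the total change is $-\omega(z)$. This gives the formula. If $z$ bounds a disc, exactly one arc is traversed backwards and the total change is $0$. This gives the formula with $\omega(z)=2$. ∎

**Corollary 5.3.** *If all $N_i>0$ and $S$ has genus at least $2$, then infinitely many $d$-cluster tilting subcategories of $\mathcal D$ come from no $d$-silting object.*

*Proof.* In the first use of Step 3 in the proof of Theorem 4.3, Lemma 4.2 allows $\omega(c)=1+2rj$ or $\omega(c)=2+2rj$ with $j$ arbitrarily large. The resulting angulation has a circuit with this winding number and at most $K+1$ sides. Since each angulation has finitely many circuits, infinitely many angulations violate Theorem 5.2(i). ∎

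## 6 Infinite global dimension

The two lemmas of this section hold for every Iwanaga–Gorenstein algebra, and gentle algebras are Iwanaga–Gorenstein [GR]. For such an algebra, $\nu$ is an autoequivalence both of $\mathcal D$ and of its subcategory of perfect complexes. Let $\mathcal D_{\rm sg}$ be the quotient of $\mathcal D$ by the perfect complexes.

For $X\in\mathcal D$, let $X_j\to X$ be the part of a projective resolution in degrees $\ge-j$. For each $Z$, the map $\operatorname{Hom}(X,Z)\to\operatorname{Hom}(X_j,Z)$ is bijective for $j\gg0$. Serre duality for the perfect complex $X_j$ gives
$$\operatorname{Hom}(Z,\nu_dX_j)\cong \operatorname{Hom}^d(X,Z)^*\quad\text{for }j\gg0.\tag{6.1}$$
Let $\mathcal U$ be a $d$-cluster tilting subcategory of $\mathcal D$.

**Lemma 6.1.** *We have $\nu_d\mathcal U\subseteq\mathcal U$.*

*Proof.* Let $X,Y\in\mathcal U$ and $1\le i\le r$. Choose $j$ so that $\operatorname{Hom}^i(\nu_dX,Y)\to\operatorname{Hom}^i(\nu_dX_j,Y)$ is injective. By Lemma 1.1 there is a triangle $W\to\nu_dX_j\to U\to$ with $U\in\mathcal U$ and $W\in\Sigma^{-r}\mathcal U*\dots*\Sigma^{-1}\mathcal U$. Note that $\operatorname{Hom}^d(X,W)=0$.

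The composite $W\to\nu_dX_j\to\nu_dX$ factors through $\nu_dX_{j'}$ for all $j'\ge j$, so it vanishes by (6.1). Hence $\nu_dX_j\to\nu_dX$ factors through $U$, and the injective map above is zero. Thus $\nu_dX\in{}^\perp\mathcal U=\mathcal U$. ∎

**Lemma 6.2.** *For $X,Y\in\mathcal U$, every morphism $Y\to\nu_dX$ in $\mathcal D_{\rm sg}$ lifts to $\mathcal D$.*

*Proof.* Let $C_j$ be the cone of $\nu_dX_j\to\nu_dX$. Every map from a perfect complex to $\nu_dX$ factors through $\nu_dX_j$ for $j\gg0$. So the morphism is represented by a roof $Y\to C_j\leftarrow\nu_dX$ for all large $j$. The obstruction to lifting lies in $\operatorname{Hom}^1(Y,\nu_dX_j)$. By (6.1), this space is dual to $\operatorname{Hom}^r(X,Y)=0$. ∎

**Theorem 6.3.** *If $\Lambda$ is gentle of infinite global dimension, then $\mathcal D$ has no $d$-cluster tilting subcategory.*

*Proof.* Suppose $\mathcal U$ is one. It generates $\mathcal D$, so it contains an indecomposable $X$ which is not perfect. Put $A=\nu_dX$.

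The category $\mathcal D_{\rm sg}$ is Krull–Schmidt with finitely many indecomposables [K]. So $A\cong\nu_d^jA$ in $\mathcal D_{\rm sg}$ for some $j>0$. By Lemmas 6.1 and 6.2, this isomorphism and its inverse lift to $\mathcal D$. Their composites are not nilpotent, so $A\cong\nu_d^jA$ in $\mathcal D$. Therefore, for all $P$ and $i$,
$$\operatorname{Hom}^i(P,A)\cong\operatorname{Hom}^i(\nu_d^jP,A)\cong\operatorname{Hom}^{i+rj}(\tau^jP,A),\tag{6.2}$$
and the same holds for all multiples of $j$.

We use the model of [OPS]. The object $A$ is a curve with at least one end spiralling around an unmarked boundary component. For a finite curve $P$, the oriented intersections of $P$ with $A$ give a basis of $\operatorname{Hom}^*(P,A)$, and $\tau$ rotates the endpoints of $P$.

Suppose both ends of $A$ spiral. Then rotating $P$ changes neither these intersections nor their degrees. By (6.2), the dimension of $\operatorname{Hom}^i(P,A)$ is periodic in $i$. It vanishes for $|i|\gg0$, so it vanishes for all $i$. Taking for $P$ the indecomposable projectives gives $A=0$, a contradiction.

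So $A$ ends in a marked point, say on $\partial_1$. A curve $P$ parallel to $\partial_1$ and passing over this point has $\operatorname{Hom}^*(P,A)\neq0$ and $\nu_d^{m_1}P\cong\Sigma^{-N_1}P$. The same periodicity argument gives $N_1=0$. Then $S$ is not an annulus, since in that case $n_1\le|Q_1|=m_1$.

Hence there is a curve $P$ from $\partial_1$ to itself which is not homotopic into the boundary. The functor $\tau^{m_1}$ acts on it as the Dehn twist along $\partial_1$. So the number of intersections of $\tau^{m_1l}P$ with $A$ tends to infinity with $l$. This contradicts (6.2). ∎

We can now prove the main result.

**Theorem 6.4.** *Let $\Lambda$ be a connected gentle algebra and $d\ge2$. The following are equivalent.*

(i) *$D^b(\operatorname{mod}\Lambda)$ has a $d$-cluster tilting subcategory.*

(ii) *We have $n_i\le dm_i$ for all $i$, and it is not the case that $b=1$, $n_1=dm_1$, $d$ is odd and $\Gamma$ is bipartite.*

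*Proof.* If the global dimension is infinite, (i) fails by Theorem 6.3, and (ii) fails because some $m_i=0<n_i$. If $S$ is a disc, (i) holds by [I, Theorem 1.23], and (ii) holds because $n_1=m_1-2$. The remaining cases follow from Lemma 3.1 and Theorem 4.3. ∎

## 7 Examples

**Example 7.1.** Let $Q$ be the oriented cycle with $d$ vertices, with $d-1$ consecutive quadratic relations. For $d=2$ this gives the Auslander algebra of $k[x]/(x^2)$. The global dimension is $d$, and the invariant consists of $(d-1,0)$ and $(1,d)$. So $S_d$ is a once-punctured $d(d-1)$-gon.

Thus $\mathcal D$ has $d$-cluster tilting subcategories, and none of them is locally bounded. The algebra is not $\nu_d$-finite, since $\nu_d$ fixes the peripheral objects at the second boundary component.

**Example 7.2.** Let $Q$ be the quiver
$$1\rightrightarrows2\rightrightarrows3\to4\rightrightarrows5\rightrightarrows6$$
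with arrows $a_i:i\to i+1$ for $1\le i\le5$ and $b_i:i\to i+1$ for $i=1,2,4,5$. Let $I$ be generated by the paths of length two which involve both letters.

The graph $\Gamma$ is bipartite, and the invariant is the single pair $(3,9)$. So $d=3$ is the exceptional case, and $\mathcal D$ has a $d$-cluster tilting subcategory exactly when $d\ge4$. The global dimension is $5$.

**Example 7.3.** For the Kronecker algebra, $S_d$ is an annulus with $r$ marked points on each boundary component, and its core has winding number $0$. By Theorem 5.2(i), every $d$-cluster tilting subcategory comes from a $d$-silting object.

For $d=3$, take two disjoint admissible curves joining the two boundary components, with four distinct endpoints. Each quadrilateral has $\omega(z)=2$, $|z|=4$ and $\lambda(z)=2$. By Theorem 5.2(ii), the corresponding subcategory is not orbital.

## References

[AG] D. Avella-Alaminos and C. Geiss, *Combinatorial derived invariants for gentle algebras*, J. Pure Appl. Algebra 212 (2008).

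[AGr] C. Amiot and Y. Grimeland, *Derived invariants for surface algebras*, J. Pure Appl. Algebra 220 (2016).

[AI] T. Aihara and O. Iyama, *Silting mutation in triangulated categories*, J. London Math. Soc. 85 (2012).

[APS] C. Amiot, P.-G. Plamondon and S. Schroll, *A complete derived invariant for gentle algebras via winding numbers and Arf invariants*, Selecta Math. 29 (2023).

[BaM] K. Baur and B. Marsh, *A geometric description of $m$-cluster categories*, Trans. Amer. Math. Soc. 360 (2008).

[BeM] V. Bekkert and H. Merklen, *Indecomposables in derived categories of gentle algebras*, Algebr. Represent. Theory 6 (2003).

[CES] W. Chang, A. Elagin and S. Schroll, *Entropy of the Serre functor for partially wrapped Fukaya categories of surfaces with stops*, arXiv:2508.14860.

[DI] E. Darpö and O. Iyama, *$d$-representation-finite self-injective algebras*, arXiv:1702.01866.

[GR] C. Geiss and I. Reiten, *Gentle algebras are Gorenstein*, Fields Inst. Commun. 45 (2005).

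[HI] N. Hanihara and O. Iyama, *Silting correspondences and Calabi–Yau dg algebras*, arXiv:2508.12836.

[HJ1] T. Holm and P. Jørgensen, *On a cluster category of infinite Dynkin type, and the relation to triangulations of the infinity-gon*, Math. Z. 270 (2012).

[HJ2] T. Holm and P. Jørgensen, *Cluster tilting vs. weak cluster tilting in Dynkin type A infinity*, arXiv:1201.3195.

[HJS] J. Haugland, K. M. Jacobsen and S. Schroll, *The role of gentle algebras in higher homological algebra*, arXiv:2107.01045.

[I] O. Iyama, *Cluster tilting for higher Auslander algebras*, Adv. Math. 226 (2011).

[IY] O. Iyama and Y. Yoshino, *Mutation in triangulated categories and rigid Cohen–Macaulay modules*, Invent. Math. 172 (2008).

[JM] L. Jacquet-Malo, *A bijection between $m$-cluster-tilting objects and $(m+2)$-angulations in $m$-cluster categories*, arXiv:1706.06866.

[K] M. Kalck, *Singularity categories of gentle algebras*, Bull. London Math. Soc. 47 (2015).

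[LP] Y. Lekili and A. Polishchuk, *Derived equivalences of gentle algebras via Fukaya categories*, arXiv:1801.06370.

[N] P. Ng, *A characterization of torsion theories in the cluster category of Dynkin type $A_\infty$*, arXiv preprint (2010).

[OPS] S. Opper, P.-G. Plamondon and S. Schroll, *A geometric model for the derived category of gentle algebras*, arXiv:1801.09659.

[S] S. Schroll, *Trivial extensions of gentle algebras and Brauer graph algebras*, J. Algebra 444 (2015).

[T] H. A. Torkildsen, *A geometric realization of the $m$-cluster category of type $\tilde A$*, arXiv:1208.2138.
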